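\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{\bf Optimal bounds on the interference of $W'$ and $Z'$\\
with their Kaluza-Klein towers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The interference of $W'$, $Z'$ and $\gamma'$ with the higher
Kaluza-Klein modes is studied in five-dimensional brane world models
with an arbitrary warp factor obeying the null energy condition. It is
proved that, for a given mass $M_1$ and coupling of the first
excitation, the contribution of the higher modes is smallest in a slice
of anti-de Sitter space and can take any larger value. This holds at all
energies up to $M_1$. If the warp factor decreases towards the Standard
Model brane, the lower bound extends up to the interference zero above
the resonance. In this case the effective mass of the tower is less than
$1.498\,M_1$, and the amplitudes of single top and Drell-Yan production
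vanish at an energy not exceeding $M_1/2$ and again below $1.70\,M_1$.
The second excitation is always lighter than $2.296\,M_1$.
\end{abstract}

\section{Introduction}
Brane world models with the electroweak gauge fields in a flat
\cite{Ant} or warped \cite{RS,DHR} bulk predict towers of Kaluza-Klein
excitations of $W$, $Z$ and the photon. It has long been known that
their exchange produces a dip in the cross sections below the first
resonance \cite{dip}. In paper \cite{BPSV} it was shown that $W'$ and
$Z'$ also interfere destructively with the modes above them. There, and
in the subsequent paper \cite{BBPSV}, these modes were replaced by a
contact term with the effective mass $M_{sum}=1.4\,M_{W'}$, a value
suggested by particular models.

The difficulty in going beyond such estimates is that the stabilization
of the extra dimension deforms the warp factor in an unknown way.
Electroweak observables for a general warp factor were obtained in
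\cite{DF} by an expansion valid far below the resonances. At higher
energies the model independent information known to us comes from the
positivity of the spectral density, whose consequences for amplitude
zeros have recently been studied in \cite{CMR}. Positivity fixes the
sign of the contribution of the tower, but allows it to be arbitrarily
small. In this paper we find the exact range of this contribution.

Let us consider the background metric
\begin{equation}\label{metric}
ds^2=e^{-2\sigma(y)}\eta_{\mu\nu}dx^\mu dx^\nu-dy^2,\qquad
0\le y\le L,\qquad \sigma(L)=0,
\end{equation}
where $\sigma$ is twice continuously differentiable. As in \cite{BBPSV},
the fermions and the Higgs field are located on one brane, which we
place at $y=L$. For a gauge field $A_M$ with the strength $A_{MN}$ the
relevant terms of the action are
\begin{equation}\label{action}
S=-\frac14\int d^4x\,dy\,e^{-4\sigma}A_{MN}A^{MN}
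+g\sqrt L\int_{y=L}d^4x\,J^\mu A_\mu .
\end{equation}
We work at tree level and assume that there are no other gauge kinetic
terms. The only restriction on the metric is the null energy condition
in the bulk,
\begin{equation}\label{nec}
\frac{d^2\sigma}{dy^2}\ge0 .
\end{equation}
It holds in Einstein gravity with any potential for canonical
stabilizing scalar fields, because $d^2\sigma/dy^2$ is then proportional
to the sum of their squared gradients \cite{DFGK}. We call the
background \emph{monotonic} if, in addition, $d\sigma/dy\ge0$. This is
the usual situation, with the Standard Model on the infrared brane.

The wave functions of the modes satisfy
$-\partial_y(e^{-2\sigma}\partial_y\psi_n)=M_n^2\psi_n$ with Neumann
boundary conditions and $\int\psi_n^2dy=1$. The squared coupling of the
$n$-th mode in units of $g^2$ is $\kappa_n=L\psi_n^2(L)>0$. The exchange
of all the modes between two conserved currents is described by
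\begin{equation}\label{F}
F(s)=\frac1s+\frac{\kappa_1}{s-M_1^2}-T(s),\qquad
T(s)=\sum_{n\ge2}\frac{\kappa_n}{M_n^2-s},
\end{equation}
$s$ being the squared momentum of the exchanged bosons. The symmetry
breaking will be included exactly in Section 4. The approximation of
\cite{BPSV,BBPSV} replaces $T(s)$ by $T(0)\equiv\kappa_1/M_{sum}^2$.
Since $F$ decreases between its poles, it has exactly one zero $s_1$ in
$(0,M_1^2)$ and one zero $s_2$ in $(M_1^2,M_2^2)$. The second zero is
entirely due to the tower.

We will compare an arbitrary background with the Randall-Sundrum
backgrounds $\sigma=k(y-L)$, where $k$ may have either sign or vanish.
Our main result is as follows. \emph{For every background obeying
(\ref{nec}) there is exactly one Randall-Sundrum background with the
same $M_1$ and $\kappa_1$, and}
\begin{equation}\label{main}
T(s)\ge T_{RS}(s)\qquad\mbox{\emph{for all}}\quad -\infty<s\le M_1^2 .
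\end{equation}
\emph{At each such $s$ every value allowed by (\ref{main}) occurs. For a
monotonic background the inequality holds for all $s\le s_2$. Equality
at any $s\ne M_1^2$ in these ranges means that the two backgrounds
coincide.}

The proof is given in Section 2. The idea of comparing a convex
coefficient with a linear one by counting sign changes is taken from
Lavine's work on the eigenvalue gap \cite{Lavine}; see also \cite{Huang}
for eigenvalue ratios of strings and \cite{KN} for the general
principle. The new ingredient is a convexity property of the solutions,
which controls the whole amplitude at a fixed pole and residue. In
Section 3 we derive numerical bounds from (\ref{main}), and in Section 4
we apply them to collider processes.

\section{Effective amplitude for the gauge interaction}
It is convenient to pass to the equation of a string \cite{KK}. We put
$\xi=y/L$ and $\rho(\xi)=L^2e^{2\sigma}$; in this section a prime
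denotes $d/d\xi$. Any positive $\rho$ defines a background with
$L^2=\rho(1)$, and (\ref{nec}) says that $\ln\rho$ is convex. Let
$f(\xi,s)$ be the solution of
\begin{equation}\label{string}
f''+s\rho f=0,\qquad f(0)=0,\qquad f'(0)=1 .
\end{equation}
The function $f'$ solves the mode equation $-(\psi'/\rho)'=s\psi$, so
the $M_n^2$ with $n\ge1$ are the zeros of $f(1,s)$. Sum (\ref{F}) is the
value at $\xi=1$ of the Green function, i.e. of the solution of the mode
equation with $\psi'(0)=0$, $\psi'(1)=-\rho(1)$. This solution is
$f'/(sf(1,s))$, and therefore
\begin{equation}\label{R}
R(s)\equiv sF(s)=\frac{f'(1,s)}{f(1,s)} .
\end{equation}
Integrating $(\xi f'-f)'=-s\rho\,\xi f$ and letting $s\to0$, we get
\begin{equation}\label{sumrule}
\sum_{n\ge1}\frac{\kappa_n}{M_n^2}=\int_0^1\rho\,\xi^2d\xi .
\end{equation}
The identity $[\xi(f'^2+s\rho f^2)-ff']'=s(2\rho+\xi\rho')f^2$ taken at
$s=M_n^2$ gives
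\begin{equation}\label{kappa}
\kappa_n=\frac{f'(1)^2}{M_n^2\int_0^1\rho f^2d\xi}
=2+\frac{\int_0^1\xi\rho'f^2d\xi}{\int_0^1\rho f^2d\xi}.
\end{equation}
In particular, $\kappa_n\ge2$ in any monotonic background.

Below we write $\lambda=M_1^2$, $\chi=f(\xi,\lambda)$ and
$\eta=\partial_sf(\xi,\lambda)$. The function $\chi$ is positive on
$(0,1)$, where we define
\begin{equation}
P(\xi)=\int_0^\xi\rho\chi^2d\xi,\qquad q=-\frac{\eta}{\chi},\qquad
h=\frac{f(\xi,s)}{\chi}.
\end{equation}
The equations $(\eta\chi'-\eta'\chi)'=\rho\chi^2$ and
$(f'\chi-f\chi')'=(\lambda-s)\rho f\chi$ imply that $\eta(1)\ne0$ and
\begin{equation}\label{wr}
\chi^2q'=P,\qquad \chi^2h'=(\lambda-s)P\bar h,\qquad
\bar h(\xi)\equiv\frac1{P(\xi)}\int_0^\xi h\,dP .
\end{equation}
Hence $q$ is strictly increasing and can serve as a coordinate.

Let us show that \emph{$h^2$ is a strictly convex function of $q$ for
$s<\lambda$ and, if $\rho'\ge0$, also for $\lambda<s\le s_2$.} By
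(\ref{wr}) we have to check that
\begin{equation}\label{slope}
\frac{d(h^2)}{dq}=2(\lambda-s)\,h\bar h
\end{equation}
strictly increases with $\xi$. For $s<\lambda$ the function $f$ is
positive on $(0,1]$. Then (\ref{wr}) shows that $h$ increases, so does
its running average $\bar h$, and the statement follows.

For $\lambda<s\le s_2$ the oscillation theorem shows that $f$ has
exactly one zero $\xi_0$ in $(0,1)$ and that $f(1)<0$. On $(0,\xi_0)$
both $h$ and $\bar h$ are positive and decreasing, so (\ref{slope})
increases there. On $(\xi_0,1)$ we have $f<0$ and $f''>0$. Since
$F(s)\ge0$ means that $f'(1)\le0$, we also have $f'<0$. Let us put
$a=-\chi'/\chi$, $b=f'/f>0$ and
$$
Q=f'\chi'+s\rho f\chi=f\chi\,(s\rho-ab).
$$
On this interval
$$
Q'=(s-\lambda)\rho\chi f'+s\rho'f\chi\le0,\qquad
Q(1)=f'(1)\chi'(1)\ge0 .
$$
Thus $Q\ge0$, which means that $ab\ge s\rho$ and, in particular, $a>0$.
An integration by parts gives
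$\lambda P=\int_0^\xi\chi'^2d\xi+a\chi^2>a\chi^2$. Expression
(\ref{slope}) is equal to $2f^2(a+b)/P$. Using $a'=a^2+\lambda\rho$ and
$b'=-b^2-s\rho$, we find that its derivative is $2f^2/P$ times
\begin{align}
(a+b)^2-(s-\lambda)\rho-(a+b)\frac{\rho\chi^2}{P}
&>(a+b)^2-s\rho-\frac{\lambda\rho\,b}{a}\nonumber\\
&\ge(a+b)^2-ab-b^2>0 .
\end{align}
This completes the proof of the convexity.

Now let us vary the background, $\delta\rho=\rho w$. Equation
(\ref{string}) gives $(f\delta f'-f'\delta f)'=-s\rho wf^2$, whence
\begin{equation}\label{var}
\delta F(s)=-\frac{D(s)}{f(1,s)^2},\qquad
D(s)=\int_0^1\rho wf^2d\xi=\int_0^1wh^2dP .
\end{equation}
On the other hand, by (\ref{F}),
$\delta F=\kappa_1\delta\lambda/(s-\lambda)^2+
\delta\kappa_1/(s-\lambda)-\delta T$. Comparing the poles at
$s=\lambda$, we obtain
\begin{equation}\label{poles}
\kappa_1\delta\lambda=-\frac{1}{\eta(1)^2}\int_0^1w\,dP,\qquad
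\delta\kappa_1\Big|_{\delta\lambda=0}=\frac{2}{\eta(1)^2}\int_0^1wq\,dP .
\end{equation}
A constant $w$ rescales all the masses and does not change the
couplings. The variation $w=\xi-\bar\xi$, where $\bar\xi$ is the mean
value of $\xi$ with the weight $dP$, leaves $\lambda$ fixed, and for it
\begin{equation}\label{tilt}
\delta\kappa_1=\frac{2}{\eta(1)^2}
\int_0^1(\xi-\bar\xi)\bigl(q(\xi)-q(\bar\xi)\bigr)dP>0 .
\end{equation}
In the Randall-Sundrum family $\kappa_1$ is therefore a strictly
increasing function of $kL$, equal to 2 at $k=0$. Hence $M_1$ and
$\kappa_1$ determine at most one member of the family, and it has
$k\ge0$ exactly when $\kappa_1\ge2$.

Let the function $\varphi=\ln\rho$ of the given background be convex and
not linear, and let $K=\max|\varphi'|$. We consider the densities
\begin{equation}\label{path}
\rho_\tau=\exp\bigl(\tau\varphi+\alpha(\tau)+\beta(\tau)\xi\bigr),\qquad
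\alpha(1)=\beta(1)=0,
\end{equation}
and choose $\beta(\tau)$ and $\alpha(\tau)$ so that $\kappa_1$ and
$\lambda$ stay fixed. By (\ref{tilt}) and the implicit function theorem
this can be done locally in $\tau$. From now on $f$, $P$, $q$ and $h$
refer to $\rho_\tau$. The variation along the path,
$w=\varphi+\dot\alpha+\dot\beta\xi$, is convex and not identically zero,
and by (\ref{poles})
\begin{equation}\label{orth}
\int_0^1w\,dP=\int_0^1wq\,dP=0 .
\end{equation}
The first equality forces $w$ to change sign. If it did so only once, at
$\xi_*$, the product $w\,(q-q(\xi_*))$ would have a fixed sign, contrary
to (\ref{orth}). Being convex, $w$ is therefore negative on an interval
$(\xi_1,\xi_2)$ with $0<\xi_1<\xi_2<1$ and positive outside
$[\xi_1,\xi_2]$.

In particular, $w'$ vanishes somewhere, so that $|\dot\beta|\le K$.
Hence the path can be continued down to $\tau=0$, where it ends at a
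Randall-Sundrum background with the given $M_1$ and $\kappa_1$. We also
have $w'(0)<0$, so the slope of $\ln\rho_\tau$ at $\xi=0$ grows as
$\tau$ decreases. Since $\ln\rho_\tau$ is convex, a monotonic background
stays monotonic along the path.

Let $A+Bq$ be the linear function of $q$ that coincides with $h^2$ at
$\xi_1$ and $\xi_2$. Whenever $h^2$ is strictly convex in $q$, the
difference $h^2-A-Bq$ has the same sign as $w$. Then (\ref{var}) and
(\ref{orth}) give
\begin{equation}\label{key}
\frac{\partial T(s)}{\partial\tau}=\frac{1}{f(1,s)^2}
\int_0^1w\,(h^2-A-Bq)\,dP>0 .
\end{equation}
Integrating over $0\le\tau\le1$, we get $T(s)>T_{RS}(s)$ for $s<M_1^2$,
and (\ref{main}) at $s=M_1^2$ follows by continuity. For a monotonic
background (\ref{key}) holds also for $\lambda<s\le s_2(\tau)$. At the
zero itself both $\partial_\tau F$ and $\partial_sF$ are negative, so
$s_2(\tau)$ decreases with $\tau$. Any $s\le s_2(1)$ thus remains in the
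admissible range along the whole path, and the inequality extends to
these $s$.

It remains to show that all larger values of $T(s)$ occur. Let us take
$$
\rho=\rho_{RS}+\frac{c}{\epsilon}\,e^{-(1-\xi)/\epsilon},\qquad c>0 .
$$
The logarithm of a sum of exponentials is convex, so (\ref{nec}) holds.
The integral equation
$f(\xi)=\xi-s\int_0^\xi(\xi-t)\rho(t)f(t)\,dt$ shows that, as
$\epsilon\to0$,
$$
f(1,s)\to f_{RS}(1,s),\qquad f'(1,s)\to f'_{RS}(1,s)-cs\,f_{RS}(1,s),
$$
locally uniformly in complex $s$ and in $k$, $L$. Therefore
$F\to F_{RS}-c$. Since the limiting $\kappa_1$ is strictly increasing in
$kL$, the original $\kappa_1$ and $M_1$ can be restored exactly by
changes of $kL$ and of the normalization of $\rho$ that vanish with
$\epsilon$. As $c$ is arbitrary, $T(s)$ is unbounded from above, and
path (\ref{path}) passes through all the intermediate values. Thus all
the statements made in the Introduction are proved.

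\section{Bounds from the Randall-Sundrum bulk}
For $\sigma=k(y-L)$ we put $\ell=|k|L$ and $e^u=\sqrt{s\rho}/\ell$.
Equation (\ref{string}) takes the form $f_{uu}+e^{2u}f=0$ and is solved
by $J_0(e^u)$ and $Y_0(e^u)$. This leads to the familiar Bessel function
expression (cf. \cite{DHR})
\begin{equation}\label{RRS}
R_{RS}(s)=-kLz\,\frac{Y_0(z_0)J_1(z)-J_0(z_0)Y_1(z)}
{Y_0(z_0)J_0(z)-J_0(z_0)Y_0(z)},\qquad
z=\frac{\sqrt s}{|k|},\quad z_0=e^{-kL}z,
\end{equation}
which becomes $L\sqrt s\cot(L\sqrt s)$ at $k=0$. Formulas (\ref{F}) and
(\ref{RRS}) make bound (\ref{main}) explicit. To obtain bounds that do
not contain $k$, we need the dependence of the spectrum on $\ell$.

Let us write $J_0(e^u)+iY_0(e^u)=\sqrt{N(u)}\,e^{i\theta(u)}$, so that
$\theta_u=2/(\pi N)$ and $\theta(-\infty)=-\pi/2$. For the $n$-th mode
the variable $u$ runs over an interval $[u_n-\ell,u_n]$, where
\begin{equation}\label{quant}
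\theta(u_n)-\theta(u_n-\ell)=n\pi,\qquad M_n/M_1=e^{u_n-u_1}.
\end{equation}
The Standard Model brane is at the upper end of the interval for $k>0$
and at the lower end for $k<0$. We introduce
$$
r(u)=\frac{N(u)}{N(u-\ell)},\qquad \Delta(u)=N(u-\ell)-N(u),\qquad
r_n=r(u_n).
$$
At the zeros of $f$ the quantity $f_u^2$ is proportional to $1/N$.
Integrating $(f'^2+s\rho f^2)'=2kL\,s\rho f^2$ over $\xi$ and using
(\ref{kappa}), we find
\begin{equation}\label{kRS}
\kappa_n=\frac{2\ell}{1-r_n}\quad(k>0),\qquad
\kappa_n=\frac{2\ell\,r_n}{1-r_n}\quad(k<0).
\end{equation}
Differentiation of (\ref{quant}) gives
\begin{equation}\label{du}
\frac{du_n}{d\ell}=-\frac{r_n}{1-r_n},\qquad
\frac{d\ln r_n}{d\ell}=H_n-2,\qquad
H_n\equiv2+\partial_u\ln\Delta(u_n),
\end{equation}
and consequently
\begin{equation}\label{dk}
\frac{d}{d\ell}\ln\frac{\kappa_ne^{-2u_n}}{\ell}=
\begin{cases}
r_nH_n/(1-r_n),&k>0,\\
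H_n/(1-r_n)-2,&k<0.
\end{cases}
\end{equation}

To find how these expressions depend on $n$, we use the formulas
\cite{Bessel}
$$
N(u)=\frac{8}{\pi^2}\int_0^\infty K_0(2e^u\sinh t)\,dt,\qquad
zK_1(z)=\int_0^\infty e^{-p-z^2/(4p)}dp,
$$
the first of which is due to Nicholson. With $p=e^\mu$ and
$\sinh t=e^\nu$ they give
$$
-N_u=\frac{8}{\pi^2}\int_{\mathbb R^2}\exp\Bigl(\mu+\nu-e^\mu
-e^{2u+2\nu-\mu}-\tfrac12\ln(1+e^{2\nu})\Bigr)d\mu\,d\nu .
$$
The exponent is concave in $(u,\mu,\nu)$. By Pr\'ekopa's theorem
\cite{Prekopa}, the integral of a logarithmically concave function over
some of its variables is logarithmically concave in the others. Hence
$-N_u$ is positive and logarithmically concave, and the same is true of
$N(u)=-\int_0^\infty N_u(u+t)\,dt$ and
$\Delta(u)=-\int_0^\ell N_u(u-t)\,dt$. It follows that $r$ and
$\partial_u\ln\Delta$ do not increase with $u$.

We recall that $N\simeq4u^2/\pi^2$ for $u\to-\infty$ and
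$N\simeq2e^{-u}/\pi$ for $u\to+\infty$. The analytic function $r$
therefore falls strictly from 1 to $e^{-\ell}$, and
$\partial_u\ln\Delta\ge-1$. For $n\ge2$ we thus have $0<r_n<r_1<1$ and
$1\le H_n\le H_1$. Now (\ref{du}) and (\ref{dk}) show that, for either
sign of $k$,
\begin{equation}\label{mono}
\frac{d}{d\ell}\,\frac{M_n}{M_1}>0,\qquad
\frac{d}{d\ell}\,\frac{\kappa_nM_1^2}{\kappa_1M_n^2}<0,\qquad n\ge2 .
\end{equation}
For $\ell\to\infty$ equation (\ref{quant}) gives $e^{u_n}\to j_n$, the
$n$-th zero of $J_0$. By (\ref{kRS}) the ratio $\kappa_n/\kappa_1$ then
tends to 1 for $k>0$, while for $k<0$ it tends to
$$
c_n=\frac{N(\ln j_n)}{N(\ln j_1)}
=\frac{j_1^2J_1^2(j_1)}{j_n^2J_1^2(j_n)}<1 .
$$

Each term of $T_{RS}$ has the form $(\kappa_n/M_n^2)/(1-s/M_n^2)$. For
$s\ge0$ below the second pole, both factors are bounded from below by
means of (\ref{mono}). Combining this with (\ref{main}), we obtain for
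any background obeying (\ref{nec})
\begin{equation}\label{univ}
T(s)>\kappa_1\sum_{n\ge2}\frac{c_n}{M_1^2j_n^2/j_1^2-s},\qquad
0\le s\le M_1^2 .
\end{equation}
If $\kappa_1\ge2$, all the $c_n$ can be replaced by 1. If the background
is monotonic, this stronger inequality holds for $0\le s\le s_2$.

At $s=0$ the sums can be calculated. We have $\sum_{n\ge1}j_n^{-2}=1/4$
and $\sum_{n\ge1}j_n^{-4}J_1^{-2}(j_n)=1/8$, these being the Parseval
identities for the Fourier-Bessel series of $1$ and $\ln z$ on $(0,1)$.
With $j_1=2.40483$ and $J_1(j_1)=0.51915$ we get
\begin{align}
\frac{M_{sum}}{M_1}&<\Bigl(\frac{j_1^2}{4}-1\Bigr)^{-1/2}<1.498
&&\mbox{for }\kappa_1\ge2,\label{MsumIR}\\
\frac{M_{sum}}{M_1}&<\Bigl(\frac{j_1^4J_1^2(j_1)}{8}-1\Bigr)^{-1/2}<2.81
&&\mbox{for any }\kappa_1 .\label{MsumUV}
\end{align}
Both constants are optimal: by monotone convergence they are approached
for $kL\to+\infty$ and $kL\to-\infty$ respectively.

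Let us also bound the mass of the second excitation in a general
background. We consider $\Lambda(\tau,\beta)=\ln(M_2^2/M_1^2)$ for the
densities $\rho=e^{\tau\varphi+\beta\xi}$ on the triangle
$0\le\tau\le1$, $|\beta|\le K(1-\tau)$. If $f_1>0$ and $f_2$ are the
first two eigenfunctions of the string, normalized with the weight
$\rho$, then first order perturbation theory gives
$$
\delta\Lambda=\int_0^1w\rho\,(f_1^2-f_2^2)\,d\xi .
$$
The Wronskian of $f_1$ and $f_2$ vanishes at both ends and its
derivative changes sign only once, so $f_2/f_1$ is strictly monotonic.
Therefore the set where $f_1^2>f_2^2$ is an interval. Let $w$ be the
difference between $\varphi$ and its chord over this interval, and let
$\gamma$ be the slope of the chord, $|\gamma|\le K$. Then
$w\,(f_1^2-f_2^2)\le0$, i.e.
$\partial_\tau\Lambda-\gamma\,\partial_\beta\Lambda\le0$.

At any point with $\tau>0$ a small step in the direction $(-1,\gamma)$
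stays in the triangle and strictly increases $\Lambda-\epsilon\tau$,
where $\epsilon>0$. The maximum of this function is thus attained at
$\tau=0$. Letting $\epsilon\to0$, we get
$\Lambda(1,0)\le\max_{|\beta|\le K}\Lambda(0,\beta)$, and (\ref{mono})
gives the optimal bound\footnote{The bound $M_2/M_1\le2$ would follow
from the statement made in \cite{Hedhly} for all single-well densities.
By (\ref{mono}), that statement fails already for exponential densities.}
\begin{equation}\label{M2}
\frac{M_2}{M_1}<\frac{j_2}{j_1}<2.296 .
\end{equation}

\section{Processes with $W'$, $Z'$ and their towers}
Now we switch on the vacuum value $v$ of the Higgs field. The mass term
contains the gauge field on the brane, i.e. the same combination of the
modes that couples to the fermions. The mixing of the modes is therefore
summed by a geometric series, as in the holographic description
\cite{BPRS}, and the Standard Model propagators are replaced by
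\begin{equation}\label{prop}
F_V(s)=\frac{F}{1-m_V^2F}=\frac{R(s)}{s-m_V^2R(s)},\qquad V=\gamma,W,Z,
\end{equation}
with $m_\gamma=0$, $m_W=gv/2$ and $m_Z=m_W/\cos\theta_W$. The
longitudinal parts drop out for massless initial quarks. The parameters
$M_1$ and $\kappa_1$ are exactly those of $\gamma'$, and the masses of
$W'$ and $Z'$ differ from $M_1$ by relative terms of order
$\kappa_1m_V^2/M_1^2$.

It follows from (\ref{prop}) that the amplitude of single top production
$u\bar d\to t\bar b$ and all the gauge boson helicity amplitudes of the
Drell-Yan process vanish at the same points $s_1$ and $s_2$, which do
not depend on $v$. For $|s|\gg m_Z^2(1+|R|)$ each of these amplitudes is
the Standard Model one multiplied by $R(s)$. The leading order invariant
mass distributions are then multiplied by $R^2(s)$, whatever the parton
distributions and the collider energy.

Inequality (\ref{main}) means that $R\le R_{RS}$ at positive $s$. Hence
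the Randall-Sundrum distribution is the largest possible one for
$0<s\le s_1$ and, in monotonic backgrounds, also for $M_1^2<s\le s_2$.
It is the smallest possible one for $s_1^{RS}\le s<M_1^2$ and for
spacelike momenta, as in $t$-channel single top production. For the
positions of the dips we get the optimal bounds
\begin{equation}\label{dips}
s_1\le s_1^{RS},\qquad s_2\le s_2^{RS},
\end{equation}
the second of them for monotonic backgrounds.

Let us consider the monotonic case in more detail. We insert
(\ref{univ}) with $c_n=1$ into (\ref{F}) and use
$\sum_{n\ge1}(j_n^2-\zeta^2)^{-1}=J_1(\zeta)/(2\zeta J_0(\zeta))$. This
gives
\begin{equation}\label{closed}
R(s)<1-\kappa_1\frac{\zeta J_1(\zeta)}{2J_0(\zeta)},\qquad
\zeta=\frac{j_1\sqrt s}{M_1},\qquad 0<s\le s_2,\quad s\ne M_1^2 .
\end{equation}
Below the resonance the right hand side is less than
$1-\kappa_1\zeta^2/4$. Moreover, $h^2$ increases with $\xi$ for
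$s<\lambda$, so the variation $w=\xi-\bar\xi$ has $D(s)>0$ in
(\ref{var}). Therefore $s_1^{RS}/M_1^2$ decreases with $kL$, starting
from the value $1/4$ in the flat bulk. Altogether
\begin{equation}\label{s1}
\frac{s_1}{M_1^2}\le\min\left\{\frac14,\ \frac{4}{j_1^2\kappa_1}\right\},
\qquad \frac{4}{j_1^2}\approx0.692 .
\end{equation}
Positivity alone, $T\ge0$, bounds $s_1/M_1^2$ only by the single
resonance value $1/(1+\kappa_1)$ \cite{CMR}. Bound (\ref{s1}) is
stronger for every $\kappa_1\ge2$. It is attained at $\kappa_1=2$ and is
asymptotically exact for large $\kappa_1$.

Positivity puts no upper bound at all on the second zero, where the
tower cancels the contributions of $W$ and $W'$. In our case
$j_1<\zeta<j_2$ at this point by (\ref{M2}), and (\ref{closed}) requires
$\zeta J_1/J_0<2/\kappa_1\le1$. The function $\zeta J_1/J_0$ increases
on this interval and reaches 1 at $\zeta\approx4.08$. We thus get a
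simple, though weaker, form of the second bound in (\ref{dips}):
\begin{equation}
M_1<\sqrt{s_2}<1.70\,M_1 .
\end{equation}

As an example with $\kappa_1<2$, let us take the illustrative parameters
of \cite{BPSV}: $\kappa_1=1$, $M_1=2$~TeV and $M_{sum}=2.8$~TeV. By
(\ref{kappa}) they cannot come from a monotonic background. To test the
other backgrounds, we take $k<0$ and choose $\ell$ so that $\chi$ is
proportional to $Y_0$ between its first two zeros, $y_1=0.89358$ and
$y_2=3.95768$ \cite{Bessel}. Then $\ell=\ln(y_2/y_1)=1.4882$ and
$r_1=J_0^2(y_2)/J_0^2(y_1)=0.2433$, so (\ref{kRS}) gives
$\kappa_1=0.957$. Sum rule (\ref{sumrule}) gives
$$
\frac{M_1^2}{M_{sum}^2}=
\frac{y_1^2\,(e^{2\ell}-1-2\ell-2\ell^2)}{4\ell\kappa_1}-1=0.571 .
$$
The value $\kappa_1=1$ corresponds to a smaller $\ell$, where this ratio
is larger by (\ref{mono}). Hence every background obeying (\ref{nec})
with $\kappa_1=1$ and $M_1=2$~TeV has $M_{sum}<2.65$~TeV. The
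contribution of the tower in any such model is larger than the one used
in \cite{BPSV}.

A remark on radiative corrections is in order. Self-energy loops of the
brane fermions, which produce the fermionic widths of the modes, are
also localized on the brane. They enter (\ref{prop}) through
$m_V^2\to m_V^2+\Pi(s)$, with a $2\times2$ matrix in the neutral sector,
so the amplitudes remain proportional to $F$. These widths therefore
neither shift nor fill the zeros. A sum of Breit-Wigner terms misses
this fact, because it omits the off-diagonal self-energies (cf.
\cite{CDD}). The loops do correct the mass and the coupling of the
resonance. Box diagrams, loops of the bulk fields and graviton exchange
can lift the zeros and have not been considered here.

To summarize, the mass and the coupling of the first excitation fix the
minimal strength of its interference with the rest of the tower,
independently of the stabilizing potential. If a resonance is found, a
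violation of (\ref{main}), (\ref{dips}) or (\ref{M2}) beyond the size of
the radiative corrections would exclude all models
(\ref{metric})--(\ref{nec}) at once. A Kaluza-Klein interpretation would
then need further ingredients, such as bulk fermions, nonminimal gauge
kinetic terms or more extra dimensions.

\end{document}
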